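# Convex regions in $T\bar T$ like deformed HV QFTs: the strip is extremal for holographic entanglement entropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Ryu–Takayanagi entropy $S(A)$ of an arbitrary convex region in hyperscaling violating (HV) black branes, at any temperature and any radial cutoff $r_c$. We prove that temperature enhances $S(A)$ and that the cutoff suppresses it. Per unit entangling area, both effects are largest for the strip of the same inradius $R$. For $d-\theta\le z+2$ the strip also has the largest thermal gain per unit volume, and hence the lowest entanglement temperature. This last statement fails for $d-\theta\ge 3z+4$ when $d\ge2$. As an application we obtain the first law for every convex shape: $S_T-S_{T=0}$ is comparable to $T^{(d-\theta+z)/z}|A|R^2(R+r_c)^{z-2}$ throughout the crossover from small to large cutoff. At large cutoff its exact coefficient is the torsional rigidity of $A$, at every temperature.

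## 1 Introduction

The Ryu–Takayanagi (RT) formula [1] equates entanglement entropy with the area of a minimal surface. Explicit results at finite temperature mostly concern strips and balls, for which the minimal surface equation is an ordinary differential equation. This paper shows that the strip results control all convex regions.

**HV geometry with a cutoff:** We consider the black branes [2]
$$
ds^2=r^{-2n/d}\Big(-r^{-2(z-1)}f\,dt^2+\frac{dr^2}{f}+dx_i^2\Big),\qquad f=1-\mu r^m, \tag{1.1}
$$
where $i=1,\dots,d$ and
$$
n:=d_e=d-\theta,\qquad m:=n+z,\qquad \mu:=r_h^{-m}.
$$
The Hawking temperature is $T=m\mu^{z/m}/4\pi$. Restricted to $r\ge r_c$, this geometry is conjectured to describe a $T\bar T$ like deformation of an HV QFT [3,4]. We assume only $n>0$ and $z\ge1$. This includes the whole physical parameter range of [2,5] except $n=0$, where the entropy is simply proportional to the volume.

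**Strips at finite cutoff:** The zero temperature strip was treated in [6]. Jeong, Pan, Sun and Wang [5] added temperature and expanded the entropy of a strip of width $\ell$ at low $T$, for small and for large cutoff. They found that temperature enhances the entropy, though only at subleading order for large cutoff, and that the cutoff suppresses it. They also found the first law $\delta S\sim\ell^\lambda$, with $\lambda=1+z$ and $\lambda=3$ in the two limits, and connected these numerically. Ebrahim and Ahmadpour [7] expanded the AdS strip to higher orders and at high temperature.

**Other shapes:** Without a cutoff, the entanglement temperature is known for strips and balls [8,9]. For general shapes there are expansions at large size [10,11], and integral formulas for the finite term in four-dimensional HV backgrounds [12]. The thermal entropy gain per unit volume was studied for strips and balls in [13] and for strips in [14]. Those papers found that its area term changes sign in high dimensions.

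**Motivation of this paper:** We want statements that need neither a symmetric region nor an expansion parameter. Theorem 1 gives sharp bounds on the entropy, and on its response to $T$ and $r_c$, over all convex regions. To our knowledge the bounds on the thermal response are new even for AdS without a cutoff. Theorem 2 extends the first law of [5] to all convex shapes and controls the whole crossover.

Some of our tools are classical. Theorem 1(a) adapts the arguments of Makai and Pólya for torsional rigidity [15,16]; see [17] for higher dimensions. The slope estimate in Lemma 1 is of Payne–Philippin type [18], and the existence argument is standard for weighted minimal graphs [19,20]. The thermal response is a difference of two minima, so the variational arguments of [15,16] do not bound it. We use a monotone flux and a specially chosen multiplier instead.

Section 2 describes the RT surface of a convex region and proves the sharp bounds. Section 3 applies them to the first law and the entanglement temperature. Section 4 concludes.

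## 2 Holographic entanglement entropy

### 2.1 Preliminary

We set $4G_N=1$ and, as in [5], take $S(A)$ to be the least area of a surface in $r_c\le r\le r_h$ that is homologous to $A$. Define
$$
\rho=\int_{r_c}^r\frac{dr'}{\sqrt{f(r')}},\qquad w=r^{-n},\qquad \kappa=-\frac{w'}{w}=\frac{n\sqrt f}{r}.
$$
Primes on $w$ and $\kappa$ denote $d/d\rho$. The subscripts $c,t,h$ denote values at the cutoff, the turning point of the strip, and the horizon. The area of a hypersurface is its Euclidean area in $(x,\rho)$ weighted by $w$. Outside the horizon, $\kappa>0$ and $\kappa'<0$.

A graph $\rho=u(x)$ makes an angle $\alpha$ with the cutoff surface. Write
$$
c=\cos\alpha=(1+|\nabla u|^2)^{-1/2},\qquad \tau=c\,\nabla u,\qquad |\tau|=\sin\alpha .
$$
Its area is $\int w(u)/c\,dx$, and it is extremal when $\nabla\cdot\tau=-\kappa(u)c$. Equivalently,
$$
a^{ij}u_{ij}+\kappa(u)=0,\qquad a^{ij}=\delta^{ij}-\tau^i\tau^j. \tag{2.1}
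$$

**The strip:** For a strip of width $\ell=2R$, let $U(s)$ be the profile at distance $s\in[0,R]$ from the edge. It obeys
$$
U''=-\kappa(U)(1+U'^2),\qquad U(0)=0,\qquad U(R)=\rho_t,\qquad U'(R)=0 .
$$
Since $wc$ is conserved, its angle $\alpha_0$ at depth $\rho$ is given by
$$
c_0(\rho):=\cos\alpha_0=\frac{w_t}{w}=\Big(\frac r{r_t}\Big)^n,\qquad c_0'=\kappa c_0 .
$$
The half-width and the entropy per unit entangling area are
$$
R=\int_0^{\rho_t}\cot\alpha_0\,d\rho,\qquad \sigma(R)=\int_0^{\rho_t}\frac{w\,d\rho}{\sin\alpha_0}. \tag{2.2}
$$
These are the integrals studied in [5], with $S_{\rm strip}=2L^{d-1}\sigma$. Every $R>0$ occurs, because $R\to0$ as $r_t\to r_c$ and $R\to\infty$ as $r_t\to r_h$.

**Convex regions:** Let $A\subset\mathbb R^d$ be a bounded convex region with volume $|A|$, boundary area $|\partial A|$ and inradius $R$. Let $s(x)$ be the distance to $\partial A$. Adding flat pieces on the cutoff surface shows that $|S(A)-S(A')|$ is at most $w_c$ times the volume of the symmetric difference. It therefore suffices to prove our bounds for smooth $A$, which we assume in the proofs.

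Up to a null set, $A$ is covered by the inward normal segments from the points $y\in\partial A$ to the cut locus. The Jacobian is $J_y(s)=\prod_i(1-sk_i(y))$, where $k_i\ge0$ are the principal curvatures. Set $J_y=0$ beyond the cut locus. Then $J_y$ and $J(s):=\oint J_y\,dy$ are nonincreasing, and $\int_0^RJ\,ds=|A|$. We also have
$$
|A|\le R\,|\partial A|\le d\,|A|. \tag{2.3}
$$
The second inequality is the divergence theorem for the position vector from the incenter.

**Lemma 1.** *The entropy $S(A)$ is the area of a smooth graph $u$ that solves (2.1), vanishes on $\partial A$ and is positive inside. In terms of the strip with half-width equal to the inradius,*
$$
u(x)\le U(s(x)),\qquad c\ge c_0(u). \tag{2.4}
$$

*Proof. Depth.* Extend $\kappa|_{[0,\rho_t]}$ to a smooth positive function on $\mathbb R$ with $\kappa'<0$. Let $u$ solve $a^{ij}u_{ij}+\eta\kappa(u)=0$ with zero boundary values, for some $\eta\in[0,1]$. The maximum principle gives $u\ge0$, and $u>0$ inside if $\eta>0$.

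Suppose $u-U(s)$ has a maximum $M>0$ at $x_0$. Let $y_0$ be a nearest boundary point, with inward normal $N$. By convexity $s(x)\le(x-y_0)\cdot N$, with equality at $x_0$. Hence at $x_0$
$$
\nabla u=U'N,\qquad (u_{ij})\le U''\,N\otimes N .
$$
If $s(x_0)=R$, then $x_0$ is a maximum of $u$ and the comparison holds on a half-neighbourhood, which still implies the Hessian inequality. The equation now gives
$$
0\le-\kappa(U)+\eta\,\kappa(U+M)<0,
$$
a contradiction. So $u\le U(s)$. For $d=1$ this also shows that the strip profile is unique.

*Existence.* The depth bound gives $|\nabla u|\le U'(0)$ on $\partial A$. Each $\partial_ku$ solves a linear elliptic equation with zeroth-order coefficient $\eta\kappa'\le0$, so the same bound holds inside. By the Leray–Schauder theorem in the form [21, Theorem 13.8], a $C^1$ bound uniform in $\eta$ yields a solution at $\eta=1$. It is smooth by elliptic regularity.

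*Minimality.* The nearest-point projection onto $\bar A$ preserves $\rho$ and does not increase area. So we may take the homology region $E$ of a competitor to lie in the cylinder over $\bar A$. There the field $X=w(\rho)\,(-\tau(x),c(x))$ has $|X|=w$ and
$$
\operatorname{div}X=w(\rho)\,c\,[\kappa(u)-\kappa(\rho)] .
$$
The area of the competitor is at least the flux of $X$ through it, which equals $\int_Aw_cc\,dx+\int_E\operatorname{div}X$. The divergence is negative below the graph and positive above it. The flux is therefore smallest for the graph, where it equals the area.

*Slope.* View the graph $\Sigma$ as a Euclidean hypersurface, with second fundamental form $\mathrm{II}$, mean curvature $H=\kappa c$ and intrinsic gradient $D$. We use the standard identities
$$
|D\rho|=\sin\alpha,\qquad Dc=\mathrm{II}(D\rho),\qquad D^2\rho=-Hc,\qquad D^2c=DH\cdot D\rho-|\mathrm{II}|^2c,
$$
where $D^2$ is the Laplacian of $\Sigma$. With $\mathcal L=D^2-\kappa\,D\rho\cdot D$ they give
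$$
\mathcal L\log w=\kappa^2-\kappa'\sin^2\alpha,\qquad
\mathcal L\log c=\kappa'\sin^2\alpha-|\mathrm{II}|^2-|D\log c|^2 .
$$
Put $\Psi=\log(wc)$, so that $D\log c=D\Psi+\kappa D\rho$. Where $\alpha>0$ we have $|\mathrm{II}|^2\ge|Dc|^2/\sin^2\alpha$, and hence
$$
\mathcal L\Psi\le\kappa^2-\frac{|D\log c|^2}{\sin^2\alpha}\le-\frac{2\kappa}{\sin^2\alpha}\,D\rho\cdot D\Psi .
$$
On the set where $wc<w_t$ we have $\alpha>0$, because $u\le\rho_t$. By the strong minimum principle, a minimum of $wc$ below $w_t$ would force $wc$ to be constant. But $wc\ge w_t$ on $\partial A$, since $|\nabla u|\le U'(0)$ there. Thus $wc\ge w_t$ everywhere. ∎

**Response to temperature and cutoff:** The linearization of (2.1) is invertible because $\kappa'<0$. So $u$ depends smoothly on $\mu$ and $r_c$. Differentiating $S=\int_Ar^{-n}\sqrt{1+|\nabla r|^2/f}\,dx$ on shell gives
$$
\partial_\mu S=\int_Ahw\,\frac{\sin^2\alpha}{c}\,dx,\quad h:=\frac{r^m}{2f},\qquad\qquad
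-\partial_{r_c}S=\frac{w_c}{\sqrt{f_c}}\oint_{\partial A}\sin\alpha . \tag{2.5}
$$
Both are strictly positive; the second because $\oint\sin\alpha=\int_A\kappa c\,dx$. For the strip at fixed $R$,
$$
\partial_\mu\sigma=\int_0^{\rho_t}hw\sin\alpha_0\,d\rho,\qquad -\partial_{r_c}\sigma=\frac{w_c}{\sqrt{f_c}}\sin\alpha_0(0). \tag{2.6}
$$
Finally, let $\phi(\rho)$ be smooth with $\phi(0)=0$. Multiplying $\nabla\cdot\tau=-\kappa c$ and $\nabla\cdot(w\tau)=-\kappa w/c$ by $\phi(u)$ and integrating gives
$$
\int_A\phi'\frac{\sin^2\alpha}{c}=\int_A\kappa\phi\,c,\qquad
\int_Aw\phi'\frac{\sin^2\alpha}{c}=\int_A\frac{w\kappa\phi}{c}. \tag{2.7}
$$

### 2.2 Analytic results at arbitrary temperature and cutoff

For two temperatures $0\le\mu_1<\mu_2<r_c^{-m}$, let $\Delta$ denote the value at $\mu_2$ minus the value at $\mu_1$.

**Theorem 1.** *Let $A$ be a bounded convex region of inradius $R$, and let $R_*=|A|/|\partial A|$.*

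*(a) At every temperature and cutoff,*
$$
\frac{\sigma(R)}R\le\frac{S(A)}{|A|}\le\frac{\sigma(R_*)}{R_*}.
$$

*(b) For all exponents, and for $r_c<r_c'<r_h$,*
$$
0\le\Delta S(A)\le|\partial A|\,\Delta\sigma(R),
$$
$$
0\le S(A;r_c)-S(A;r_c')\le|\partial A|\,\big[\sigma(R;r_c)-\sigma(R;r_c')\big].
$$

*(c) If $n\le z+2$, then*
$$
\frac{\Delta S(A)}{|A|}\le\frac{\Delta\sigma(R)}{R}. \tag{2.8}
$$

*(d) If $d\ge2$ and $n\ge3z+4$, then (2.8) is false. For any $0<\mu_1<\mu_2$ and sufficiently small $r_c$, all sufficiently large balls violate it.*

The bounds involving $\sigma$ in (a)–(c) are sharp. For the boxes $[-R,R]\times[-L,L]^{d-1}$ we have $R_*\to R$ as $L\to\infty$. Then (a) gives $S/|A|\to\sigma(R)/R$ at every temperature and cutoff, and each bound is saturated.

By (2.3), part (c) is stronger than the first bound in (b). Its range includes AdS$_3$, AdS$_4$, AdS$_5$, every geometry with $d\le3$ and $\theta\ge0$, and the whole area-law-violating range $0<d_e\le1$.

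#### 2.2.1 The entropy: proof of (a)

Write $J_y(s)=\nu_y((s,R])$, where $\nu_y$ is a probability measure on $(0,R]$. Drop the derivatives of $u$ transverse to the normal segments. By reflection, any profile on $[0,b]$ that starts at the cutoff has area at least $\sigma(b)$. Therefore
$$
S(A)\ge\oint dy\int\sigma(b)\,d\nu_y(b),\qquad |A|=\oint dy\int b\,d\nu_y(b). \tag{2.9}
$$
Stretching a profile by a factor $\lambda>1$ multiplies its area by at most $\lambda$. So $\sigma(b)/b$ is nonincreasing, and the lower bound follows.

For the upper bound, let $U_*$ be the strip profile of half-width $R_*$, and set $\zeta(s)=\int_0^sJ/|\partial A|$. Then $0\le\zeta'\le1$ and $\zeta(R)=R_*$. The trial graph $U_*(\zeta(s(x)))$ has area
$$
|\partial A|\int_0^R\zeta'\,w\sqrt{1+U_*'^2\zeta'^2}\,ds\le|\partial A|\,\sigma(R_*).\qquad∎
$$

#### 2.2.2 The response per unit area: proof of (b)

Define the flux $P(\rho)=\int_{\{u=\rho\}}\sin\alpha$. Using $(\sin\alpha_0)'=-\kappa c_0^2/\sin\alpha_0$ and (2.4), we find on $\{u<\rho_t\}$
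$$
\nabla\cdot\frac{\tau}{\sin\alpha_0(u)}=\frac{\kappa\,(c_0^2-c^2)}{c\,\sin^3\alpha_0}\le0 .
$$
Integrate this over $\{u<\rho\}$ for a regular value $\rho<\rho_t$. With the slope bound on $\partial A$, this gives
$$
\frac{P(\rho)}{\sin\alpha_0(\rho)}\le\frac{P(0)}{\sin\alpha_0(0)}\le|\partial A| .
$$
By the coarea formula, the first expression in (2.5) equals $\int hwP\,d\rho$. Comparing with (2.6),
$$
0<\partial_\mu S\le|\partial A|\,\partial_\mu\sigma,\qquad 0<-\partial_{r_c}S\le-|\partial A|\,\partial_{r_c}\sigma .
$$
Integration in $\mu$ or $r_c$ proves (b). ∎

#### 2.2.3 The response per unit volume: proof of (c)

The idea is to bound the slope-dependent integrand of (2.5) by a function of the depth alone, without losing anything on the strip. Choose $\phi$ to solve
$$
\phi'=h+\frac{\kappa\phi}{1+c_0},\qquad\phi(0)=0,
$$
and set $G=w\kappa\phi$. The integrating factor is $(1+c_0)/c_0$, so
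$$
G=\frac{n\sqrt f}{2r(1+c_0)}\,I,\qquad I(r)=\int_{r_c}^r\tilde r^{\,z}(1+c_0)f^{-3/2}\,d\tilde r . \tag{2.10}
$$
Substitute $h=\phi'-\kappa\phi/(1+c_0)$ in (2.5) and use the second identity in (2.7). This gives
$$
\partial_\mu S=\int_AG(u)\,\frac{c_0+c^2}{(1+c_0)\,c}\,dx
=\int_AG(u)\Big[1-\frac{(1-c)(c-c_0)}{(1+c_0)\,c}\Big]dx .
$$
By (2.4) the bracket is at most one, and on the strip it equals one. Hence
$$
\partial_\mu S\le\int_AG(u)\,dx,\qquad\partial_\mu\sigma=\int_0^RG(U)\,ds. \tag{2.11}
$$

**Lemma 2.** *If $z\ge1$ and $n\le z+2$, then $G$ is nondecreasing on $[r_c,r_t]$.*

*Proof.* Let a dot denote $r\,d/dr$, and put
$$
k=n-z,\qquad \xi=1-f,\qquad \gamma=\frac{nc_0}{1+c_0},\qquad \Lambda=(1+\gamma)(1-\xi)+\frac m2\,\xi .
$$
Then $\dot\xi=m\xi$ and $\dot\gamma=\gamma(n-\gamma)$. From (2.10), $\dot G/G=\dot I/I-\Lambda/f$. So we need $I\le B$, where
$$
B:=\frac{f\dot I}{\Lambda}=\frac{r^{z+1}(1+c_0)}{\sqrt f\,\Lambda}.
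$$
This holds at $r_c$, where $I=0$. Differentiating gives $\dot B-\dot I=BZ/\Lambda$, with
$$
Z:=z\Lambda-\dot\Lambda=\gamma^2-k\gamma+z-\xi\Big[(n-\gamma)^2-\frac{n(k+2)}2\Big].
$$
It remains to show $Z\ge0$.

Since $r_t<r_h$, we have $0\le\xi\le c_0^{m/n}$. The function $Z$ is affine in $\xi$. At $\xi=0$ it is nonnegative: this is clear for $k\le0$, and for $0<k\le2$ it is at least $z-k^2/4\ge0$. So it suffices to check $Z\ge0$ at some upper bound for $\xi$. We use $c_0(n-\gamma)=\gamma$.

*Case $k\le0$.* Here $m/n\ge2$, so $\xi\le c_0^2$. At $\xi=c_0^2$,
$$
Z=z+nc_0^2+|k|\big(\gamma-\tfrac n2c_0^2\big)>0,
$$
because $\gamma\ge nc_0/2$.

*Case $0<k\le2$.* Since $m=2z+k$ and $n=z+k$, the weighted arithmetic–geometric mean inequality gives $\xi\le(zc_0^2+kc_0)/n$. At this value,
$$
Z=z+\frac{k+2}2\,c_0(zc_0+k)-\frac{2k(z+k)\,c_0}{(1+c_0)^2}.
$$
The coefficient of $z$ is at least $1-k/2\ge0$, so we may put $z=1$. Multiplying by $(1+c_0)^2$ and dropping nonnegative terms,
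$$
\begin{aligned}
(1+c_0)^2Z&\ge1+\Big[2+\frac{k(k+2)}2-2k(k+1)\Big]c_0+(k+1)^2c_0^2\\
&=\big[1-(k+1)c_0\big]^2+\frac{(2-k)(4+3k)}2\,c_0\ \ge\ 0 .\qquad∎
\end{aligned}
$$

By Lemma 2 and (2.4), $G(u)\le G(U(s))$. The function $G(U(s))$ is nondecreasing in $s$, while $J(s)$ is nonincreasing. Chebyshev's integral inequality and (2.11) give
$$
\partial_\mu S\le\int_0^RG(U)\,J\,ds\le\frac1R\int_0^RG(U)\,ds\int_0^RJ\,ds=\frac{|A|}R\,\partial_\mu\sigma .
$$
Integration in $\mu$ proves (c). ∎

#### 2.2.4 Failure for large $d_e$: proof of (d)

The mechanism is the sign change of the area term found in [13,14]. Fix $\mu>0$. From (2.2),
$$
\sigma(b)=w_tb+\int_0^{\rho_t}\sqrt{w^2-w_t^2}\,d\rho .
$$
As $r_t\to r_h$, the half-width $b$ diverges only logarithmically in $r_h-r_t$. So $\sigma(b)-w_hb$ is bounded and tends to
$$
a=\int_{r_c}^{r_h}r^{-n}\,g(r/r_h)\,dr,\qquad g(y)=\sqrt{\frac{1-y^{2n}}{1-y^m}} .
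$$
For a ball $B_R$ we have $J_y=(1-s/R)^{d-1}$ and $R_*=R/d$. The lower bound (2.9), with bounded convergence, and the upper bound in (a) then give
$$
S(B_R)=w_h|B_R|+(a+o(1))\,|\partial B_R|\qquad(R\to\infty).
$$
Consequently
$$
\frac{\Delta S(B_R)}{|B_R|}-\frac{\Delta\sigma(R)}R=\frac{(d-1)\,\Delta a+o(1)}R. \tag{2.12}
$$
As $r_c\to0$,
$$
a=\frac{r_c^{1-n}}{n-1}+r_h^{1-n}\,(C+o(1)),\qquad C=\int_0^1y^{-n}(g-1)\,dy-\frac1{n-1}.
$$
Put $q=y^m-y^{2n}$, which lies in $[0,y^m]$ because $n>z$. Then
$$
g^2=1+\frac{q}{1-y^m}\ge1+q+q^2\ge\Big(1+\frac q2\Big)^2 .
$$
For $n\ge3z+4$ it follows that
$$
C\ge\frac1{2(z+1)}-\frac1{2(n+1)}-\frac1{n-1}\ge\frac1{6z+6}-\frac1{6z+10}>0 .
$$
Since $r_h^{1-n}$ increases with $\mu$, we have $\Delta a>0$ for small $r_c$. Then (2.12) is positive for large $R$. ∎

## 3 Some applications

### 3.1 First law of entanglement entropy

Let $\delta S=S(\mu)-S(0)$. The torsional rigidity of $A$ is $\mathcal T(A)=\int_Av\,dx$, where $-\nabla^2v=1$ in $A$ and $v=0$ on $\partial A$. We write $X\asymp Y$ if $X/Y$ lies between two positive constants. All constants below depend only on $d$, $n$ and $z$, and in particular not on the shape.

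**Theorem 2.** *There is $\epsilon_0>0$ such that the following holds for every bounded convex $A$ of inradius $R$.*

*(a) If $R+r_c\le\epsilon_0r_h$, then for any ratio $R/r_c$,*
$$
\delta S(A)\asymp\mu\,|A|\,R^2\,(R+r_c)^{z-2}. \tag{3.1}
$$

*(b) If $\epsilon:=R/r_c\le\epsilon_0$, then uniformly in $0\le\mu<r_c^{-m}$,*
$$
\delta S(A)=\frac{n^2}2\,\mu\,r_c^{z-2}\,\mathcal T(A)\,\big(1+O(\epsilon^2)\big), \tag{3.2}
$$
$$
S(A)=\frac{|A|}{r_c^n}-\frac{n^2f(r_c)}{2r_c^{n+2}}\,\mathcal T(A)\,\big(1+O(\epsilon^2)\big). \tag{3.3}
$$

Under dilation of a fixed shape, (3.1) gives the exponent $d+z$ at small cutoff and $d+2$ at large cutoff. For a strip $|A|\propto\ell$, and it gives the values $1+z$ and $3$ of [5].

A strip has $\mathcal T/|A|=\ell^2/12$. Then (3.2) and (3.3) reproduce the $\ell^3$ coefficients of [5], after halving to convert to the units $G_N=1/2$ used there.

Equation (3.3) also makes precise in what sense temperature is irrelevant at large cutoff. It leaves the volume term unchanged, but multiplies the leading deficit from that term by $f(r_c)$. The deficit vanishes as the horizon reaches the cutoff.

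*Proof of (a).* Take $\phi'=hw$ in the first identity of (2.7), and $\phi'=h$ in the second. Since $c\le1$,
$$
\int_A\kappa w\Big(\int_0^uh\,d\rho\Big)dx\ \le\ \partial_\mu S=\int_A\kappa c\,\Big(\int_0^uhw\,d\rho\Big)dx\ \le\ \int_A\kappa\Big(\int_0^uhw\,d\rho\Big)dx. \tag{3.4}
$$
As long as $f\ge1/2$, both outer integrands are $\asymp r^{z-1}(r-r_c)$, and $r-r_c\asymp u$. We show that $u$ has size $\varrho:=R^2/(R+r_c)$.

*Upper bound.* In the first integral of (2.2), keep only $r\ge(r_c+r_t)/2$. There
$$
c_0\ge2^{-n},\qquad \sin^2\alpha_0\le\max(1,2n)\,(1-r/r_t),\qquad d\rho\ge dr .
$$
This gives $r_t(r_t-r_c)\le CR^2$, and hence $r_t-r_c\le C'\varrho$. For small $\epsilon_0$ we therefore have $f\ge1/2$ for $r\le\max(r_t,r_c+R)$, at every temperature up to the given one. By (2.4), $r-r_c\le C'\varrho$ on the whole surface.

*Lower bound.* Let $s(x_0)\ge R/2$. On the ball of radius $R/2$ about $x_0$ put
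$$
\underline u=\frac\beta2\Big(\frac{R^2}4-|x-x_0|^2\Big),\qquad\beta=\frac{\min(1,n/2d)}{R+r_c}.
$$
Then $\underline u\le R/8$, so
$$
\kappa(\underline u)\ge\frac{n}{\sqrt2\,(R+r_c)}\ge d\beta\ge-a^{ij}\underline u_{ij}.
$$
At a positive maximum of $\underline u-u$ the gradients would agree, and
$$
0\ge a^{ij}(\underline u-u)_{ij}\ge\kappa(u)-\kappa(\underline u)>0,
$$
which is impossible. Thus $u(x_0)\ge\beta R^2/8$. The set $\{s\ge R/2\}$ contains the copy of $A$ scaled by $1/2$ about the incenter, so its volume is at least $2^{-d}|A|$.

Together these bounds give $\partial_\mu S\asymp|A|\,\varrho\,(r_c+\varrho)^{z-1}$. Since $r_c+\varrho\asymp R+r_c$, integration in $\mu$ gives (3.1). ∎

*Proof of (b).* Along the strip, $d\alpha_0/ds=-\kappa$, so $\alpha_0\le\kappa_cR\le n\epsilon$. For $n\epsilon\le1$, Lemma 1 gives
$$
c=1-O(\epsilon^2),\qquad u\le2\kappa_cR^2,\qquad r-r_c\le\sqrt{f_c}\,u\le2nf_c\,\epsilon^2r_c .
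$$
The factor $f_c$ in the last estimate implies $f=f_c(1+O(\epsilon^2))$, even when $f_c$ is small. So $h$, $w$ and $\kappa$ equal their cutoff values up to factors $1+O(\epsilon^2)$. The equality in (3.4) becomes
$$
\partial_\mu S=\kappa_ch_cw_c\,(1+O(\epsilon^2))\int_Au .
$$
Testing $\nabla\cdot(c\nabla u)=-\kappa c$ against $u$ and against $v$ gives
$$
\int_A|\nabla u|^2\le C\kappa_c\int_Au,\qquad \int_Ac\,\nabla u\cdot\nabla v=\kappa_c\mathcal T\,(1+O(\epsilon^2)).
$$
Also $\int\nabla u\cdot\nabla v=\int u$ and $\int|\nabla v|^2=\mathcal T$. The Cauchy–Schwarz inequality then yields
$$
\Big|\int_Au-\kappa_c\mathcal T\Big|\le C\epsilon^2\Big(\kappa_c\mathcal T+\Big(\kappa_c\mathcal T\int_Au\Big)^{1/2}\Big),
$$
so $\int u=\kappa_c\mathcal T(1+O(\epsilon^2))$. The product $\kappa_c^2h_cw_c=n^2r_c^{z-2}/2$ does not depend on $\mu$. Hence
$$
\partial_\mu S=\frac{n^2}2\,r_c^{z-2}\,\mathcal T\,(1+O(\epsilon^2)).
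$$
Integrating from $0$ to $\mu$ gives (3.2). Since $w_h|A|\le S\le w_c|A|$, we have $S\to w_c|A|$ as $\mu\to r_c^{-m}$. Integrating from $\mu$ to $r_c^{-m}$ therefore gives (3.3). ∎

As a check, insert (3.3) into Theorem 1(a) and let $r_c\to\infty$ at $\mu=0$. The result is
$$
\frac{|A|^3}{3|\partial A|^2}\le\mathcal T(A)\le\frac{|A|R^2}3,
$$
which are the inequalities of Pólya and Makai [15–17].

### 3.2 A sharp bound on the entanglement temperature

The thermal state is homogeneous, so the energy $\delta E(A)$ added to $A$ is proportional to $|A|$. Define $T_{\rm ent}=\delta E/\delta S$ as in [8]. For $d_e\le z+2$, Theorem 1(c) states that every convex region obeys
$$
T_{\rm ent}(A)\ \ge\ T_{\rm ent}(\text{strip of width }2R), \tag{3.5}
$$
at every cutoff and beyond first order in the temperature. For all other exponents, Theorem 1(b) and (2.3) give (3.5) with an extra factor $|A|/(R|\partial A|)\ge1/d$ on the right.

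These bounds hold for each $r_c$, so they survive the limit $r_c\to0$. Consider, for example, a three-dimensional holographic CFT. The strip value [8,13] is $T_{\rm ent}=16\,\Gamma(3/4)^2/\big(\pi\,\Gamma(1/4)^2\ell\big)$. To first order in the energy density, every convex region then satisfies
$$
\delta S(A)\le\frac\pi8\Big(\frac{\Gamma(1/4)}{\Gamma(3/4)}\Big)^2R\,\delta E(A)\approx3.44\,R\,\delta E(A).
$$
The constant is optimal; for comparison, a disk gives $\pi/2$. This has the form of a Bekenstein bound, but the length that enters is the radius of the largest disk inside $A$.

## 4 Conclusion

We have extended the low temperature strip analysis of [5] to all convex regions, at all temperatures and cutoffs. The main results are:

- Temperature enhances $S(A)$ and the cutoff suppresses it. Per unit entangling area, both effects are sharply bounded by the strip of the same inradius.
- For $d_e\le z+2$ the strip has the lowest entanglement temperature among convex regions of given inradius. Some restriction on the exponents is necessary, since this fails for $d_e\ge3z+4$ and $d\ge2$.
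- The first law takes the form (3.1) for every convex shape and every ratio $R/r_c$. At large cutoff, its coefficient is the torsional rigidity.

All statements concern the classical RT area, and reading them in the deformed field theory relies on the conjectured duality. We have not decided whether (2.8) holds for $z+2<d_e<3z+4$. By (2.12), a necessary condition for $d\ge2$ is that the area coefficient $a$ does not increase with temperature, and it would be interesting to know whether this is also sufficient. The lower constant in (3.1) is not optimized. Non-convex regions, whose RT surfaces need not be graphs, require other methods.
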